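\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\dbar}{\overline{\partial}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Holonomy and jumping curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a non-trivial Hermitian vector bundle with a unitary
connection over a simply connected manifold has smooth jumping curves, and we
determine the homotopy classes that contain them. A theorem of Savelyev asserts
that every class does. This is false for direct sums of line bundles, and we
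prove it for all other bundles. In place of Yang-Mills theory, the proof uses an
explicit family of oscillating maps, the trace of one integral operator, and a
winding number.
\end{abstract}
\maketitle

\section{Introduction}
Rational curves can detect whether a holomorphic vector bundle is trivial. A
bundle on $\CP^n$ that is trivial on all lines is trivial \cite{OSS}, and there
is a similar criterion on rationally connected varieties \cite{BdS}. Savelyev
\cite{Sav} proposed a version of this principle for smooth manifolds.

Let $E\to X$ be a smooth Hermitian vector bundle of rank $r$, with a unitary
connection $A$. For a smooth map $u:\CP^1\to X$, the $(0,1)$-part of $u^*A$ makes
$u^*E$ a holomorphic bundle. Following \cite{Sav}, we call $u$ a \emph{jumping
curve} if this holomorphic bundle is non-trivial. The main theorem of that paper
\cite[Theorem 1.1]{Sav} makes the following assertion, for $X$ simply connected
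and $E$ non-trivial:
\begin{equation}\label{eq.claim}\tag{$*$}
\text{for every $A$, every class in $\pi_2(X)$ contains a jumping curve.}
\end{equation}

\emph{In this generality the assertion is false}, even when $c_1(E)=0$. Take
$X=\CP^1\times\CP^1$, $L=\mathcal O(1,-1)$ and $E=L\oplus L^{-1}$, with a direct
sum connection. Then $c_2(E)=-c_1(L)^2\neq0$, so $E$ is non-trivial. But if $u$
has bidegree $(m,m)$, then $u^*L$ and $u^*L^{-1}$ have degree zero, so $u^*E$ is
holomorphically trivial.

We show that all exceptions are of this kind. Say that $A$ \emph{splits} if $E$
is an orthogonal direct sum of $A$-parallel line subbundles.

\begin{theorem}\label{thm.main}
Let $A$ be a unitary connection on a Hermitian vector bundle $E$ over a simply
connected smooth manifold $X$.
\begin{enumerate}
\item If $A$ does not split, every class $\alpha\in\pi_2(X)$ contains a jumping
curve.
\item If $A$ splits, with summands $L_1,\dots,L_r$, then a smooth map in the
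class $\alpha$ is a jumping curve if and only if
$\langle c_1(L_j),\alpha\rangle\ne0$ for some $j$.
\end{enumerate}
\end{theorem}

This gives the existence statement in the abstract of \cite{Sav} without
restriction, and it gives \eqref{eq.claim} for every bundle for which
\eqref{eq.claim} is true.

\begin{corollary}\label{cor.main}
Let $X$ be simply connected and $E$ non-trivial. Then every unitary connection on
$E$ has jumping curves. Moreover, \eqref{eq.claim} holds if and only if $E$ is
not a direct sum of line bundles. In particular it holds if $H^2(X;\Z)=0$, or if
the classifying map $X\to BU(r)$ is non-zero on some $\pi_k$ with $k\ge3$.
\end{corollary}

The idea of the proof is as follows. If $A$ does not split, its holonomy algebra
contains elements with $\tr(\xi_1[\xi_2,\xi_3])\neq0$. Let $F=\sum f_j\xi_j$, for
three bump functions $f_j$ on a disc. Maps that wind rapidly around loops in $X$
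induce Dolbeault operators close to $\dbar+wF\,d\bar z$, for any $w\in\C$. The
operator $\dbar{}^{-1}F$ has a non-zero eigenvalue, because the trace of its cube
is a non-zero multiple of $\tr(\xi_1[\xi_2,\xi_3])$. So $\dbar+wF\,d\bar z$ jumps
at some $w$, and a winding number shows that the jump survives the approximation.

\subsection{Relation to earlier work}
The argument in \cite{Sav} identifies $\Omega^2BU(r)$, up to homotopy, with a
space of connections modulo gauge. It then uses the long-time existence and
convergence of the Yang-Mills flow to show that, if some class has no jumping
curves, the classifying map vanishes on $\pi_k$ for $k\geq3$. We need none of
these ingredients. Our analysis is linear, and the facts it uses about operators
on Hilbert space are listed in Section \ref{sec.prelim}.

That argument also has a gap. It assumes that a non-trivial bundle with $c_1=0$
is detected on some homotopy group, and this can fail even when \eqref{eq.claim}
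is true. For example, pull back a bundle with $c_3\ne0$ by the collapse map
$S^3\times S^3\to S^3\wedge S^3=S^6$. The result is non-trivial, although the
collapse map is zero on all homotopy groups. Corollary \ref{cor.main} covers this
bundle, since $H^2(S^3\times S^3;\Z)=0$.

The algebraic criteria above rest on descent: a bundle that is holomorphically
trivial on each member of a family of spheres is pulled back from the parameter
space. Cheng \cite[Section 2]{Cheng} has recently used descent for smooth sphere
bundles. For the families considered in \cite{Sav}, descent could replace the
flow, but it would give the same conclusion about homotopy groups and leave the
same gap. We construct the jumping curves instead.

\section{Acknowledgements}
The problem and the notion of a smooth jumping curve are Savelyev's. The
description of the holonomy algebra in Lemma \ref{lem.hol} is classical, compare
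\cite[Chapter II]{KN}. The maps in Lemma \ref{lem.osc} are corrugations in the
manner of Nash and Gromov \cite{Gromov}; see D'Ambra \cite{DAmbra} for the
general problem of inducing connections and other structures by maps. Detecting
the kernel of a Cauchy-Riemann operator by a holomorphic determinant is a
familiar idea, see Quillen \cite{Quillen} and, for determinants built from the
Cauchy transform, Perry \cite{Perry}.

\section{Preliminaries}\label{sec.prelim}
Write $\CP^1=\C\cup\{\infty\}$, and let $D$ be the open unit disc. Let
$\mathcal B$ be the space of smooth, compactly supported functions
$D\to\mathfrak{gl}_r(\C)$, with the supremum norm $\|\cdot\|$. Each
$B\in\mathcal B$ defines a holomorphic structure $\dbar+B\,d\bar z$ on
$\CP^1\times\C^r$.

Fix $x_0\in X$ and a unitary basis of $E_{x_0}$. A \emph{loop} is a smooth
$1$-periodic map $\gamma:\R\to X$ equal to $x_0$ near $\Z$. Its holonomy is
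$\hol(\gamma)\in U(r)$. A \emph{family} of loops $\gamma_s$, $s\in\R^k$, is
smooth in $(s,t)$ and equal to $x_0$ for $t$ in a fixed neighbourhood of $\Z$.
Concatenating families multiplies their holonomies, and reversing a family
inverts its holonomy.

Let $\mathcal I_3$ be the Schatten class of compact operators on a Hilbert space
whose singular values lie in $\ell^3$, with its norm $\|\cdot\|_3$. We use three
standard facts \cite[Chapters 2, 3 and 9]{Simon}.
\begin{enumerate}
\item[(a)] For bounded $S,T$ we have
$\|SKT\|_3\le\|S\|_{\rm op}\|K\|_3\|T\|_{\rm op}$. A product of three elements of
$\mathcal I_3$ is trace class, and $|\tr(K_1K_2K_3)|\le\prod\|K_j\|_3$.
\item[(b)] (Lidskii) The trace of a trace class operator is the sum of its
eigenvalues. So if $K\in\mathcal I_3$ and $\tr K^3\ne0$, then $K$ has a non-zero
eigenvalue.
\item[(c)] The regularized determinant
$\det_3(I+K)=\det\big((I+K)e^{-K+K^2/2}\big)$ is continuous on $\mathcal I_3$,
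and vanishes exactly when $-1$ is an eigenvalue of $K$. The function
$w\mapsto\det_3(I+wK)$ is entire.
\end{enumerate}
We apply them to the Cauchy transform, the operator on $L^2(D)$ given by
\[
C\psi(z)=\frac1\pi\int_D\frac{\psi(\zeta)}{z-\zeta}.
\]
It satisfies $\partial_{\bar z}C\psi=\psi$. Integrals over $D$ and $D^3$ are
taken with respect to Lebesgue measure.

\begin{lemma}\label{lem.trace}
We have $C\in\mathcal I_3$. For bounded functions $f_1,f_2,f_3$ on $D$,
\begin{equation}\label{eq.trace}
\tr(Cf_1\,Cf_2\,Cf_3)=\frac1{\pi^3}\int_{D^3}
\frac{f_1(z_1)f_2(z_2)f_3(z_3)}{(z_1-z_2)(z_2-z_3)(z_3-z_1)},
\end{equation}
and the integral converges absolutely.
\end{lemma}
\begin{proof}
Regard $D$ as a subset of the torus $\mathbb T=\C/4\Z[i]$. For
$\kappa\in L^{3/2}(\mathbb T)$, let $C_\kappa$ be the compression to $L^2(D)$ of
convolution by $\kappa$. Convolution is diagonal in the Fourier basis, so the
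Hausdorff-Young inequality gives
$\|C_\kappa\|_3\le\mathrm{const}\,\|\kappa\|_{L^{3/2}}$. The identity
\[
\tr(C_\kappa f_1\,C_\kappa f_2\,C_\kappa f_3)=\int_{D^3}
\kappa(z_1-z_2)\kappa(z_2-z_3)\kappa(z_3-z_1)\prod_jf_j(z_j)
\]
is elementary for trigonometric polynomials $\kappa$, where $C_\kappa$ has finite
rank. Both sides are continuous in $\kappa\in L^{3/2}$. For the left side this
follows from (a). For the right side it follows from Young's inequality
$L^{3/2}*L^{3/2}*L^{3/2}\subset C^0$, which also gives absolute convergence. Now
take $\kappa(z)=1/(\pi z)$ on the square $(-2,2)^2$, so that $C_\kappa=C$.
\end{proof}

\section{Proofs}
The two lemmas below produce the maps, and the proposition shows that one of them
jumps.

\begin{lemma}\label{lem.hol}
Suppose that $X$ is simply connected and $A$ does not split. Then there is a
family of loops $\gamma_s$, $s\in\R^3$, with
\[
\hol(\gamma_s)=I-\sum_js_j\xi_j+O(|s|^2),\qquad \tr(\xi_1[\xi_2,\xi_3])\neq0.
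\]
\end{lemma}
\begin{proof}
Let $\mathfrak h\subset\mathfrak u(r)$ be the set of derivatives $g'(0)$, where
$g(s)$ is the holonomy of a one-parameter family of loops and $g(0)=I$.
Concatenation and rescaling of $s$ show that $\mathfrak h$ is a real vector
space. It is invariant under conjugation by the holonomy of any loop.
Differentiating $g(s)\eta g(s)^{-1}$ for $\eta\in\mathfrak h$ then shows that it
is closed under brackets. For the holonomy $g$ of any one-parameter family we
have $g^{-1}g'\in\mathfrak h$, since $g(s_0)^{-1}g(s_0+s)$ is again the holonomy
of a family.

Suppose that $\mathfrak h$ is abelian, and diagonalize it in a unitary basis. As
$X$ is simply connected, every loop is joined to the constant loop by a family.
Along this family $g^{-1}g'$ is diagonal and $g$ starts at $I$, so $g$ is
diagonal. Thus all holonomies are diagonal, and parallel transport of the
coordinate axes splits $A$. This is a contradiction.

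So we can choose $\xi_2,\xi_3\in\mathfrak h$ with $\xi_1=[\xi_2,\xi_3]\neq0$.
Then $\tr(\xi_1[\xi_2,\xi_3])=\tr\xi_1^2<0$, because $\xi_1$ is skew-Hermitian.
Concatenate three families, with parameters $s_1,s_2,s_3$, that realize
$-\xi_1,-\xi_2,-\xi_3\in\mathfrak h$.
\end{proof}

Fix such $\gamma_s$ and $\xi_j$. For $f=(f_1,f_2,f_3)\in C_c^\infty(D,\R^3)$,
write $F=\sum f_j\xi_j\in\mathcal B$.

\begin{lemma}\label{lem.osc}
Given $f$, a closed disc $\Delta\subset\C$ and $\varepsilon>0$, there are smooth
maps $v_w:D\to X$ and frames $e_w$ of $v_w^*E$, for $w\in\Delta$, with the
following properties.
\begin{enumerate}
\item Near $\partial D$, the map $v_w$ equals $x_0$ and $e_w$ is the fixed basis
of $E_{x_0}$. The map $v_w$ is null-homotopic relative to a neighbourhood of
$\partial D$.
\item In the frame $e_w$, the Dolbeault operator of $v_w^*A$ is
$\dbar+b_w\,d\bar z$, where $b_w\in\mathcal B$ is continuous in $w$ and
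$\|b_w-wF\|<\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
For small $s$ write $\hol(\gamma_s)=\exp(-h(s))$, with $h$ smooth and
$h(s)=\sum s_j\xi_j+O(|s|^2)$. Put $\Gamma(s,t)=\gamma_s(t)$, and let $P(s,t)$ be
parallel transport along $\gamma_s$ from time $0$ to time $t$. Since
$P(s,t+1)=P(s,t)\exp(-h(s))$, the frame
\[
e(s,t)=P(s,t)\exp(t\,h(s))
\]
of $\Gamma^*E$ is $1$-periodic in $t$. In this frame $\Gamma^*A$ has connection
form
\begin{equation}\label{eq.form}
h(s)\,dt+\sum_jp_j(s,t)\,ds_j.
\end{equation}
The $p_j$ are smooth and periodic in $t$, so they are bounded for $s$ near $0$.

Choose a real $\chi\in C_c^\infty(D)$ equal to $1$ near $\supp f$, and put
$\phi_w=\chi\cdot(\bar wz+w\bar z)$. This function is real, and
$\partial_{\bar z}\phi_w=w$ on $\supp f$. For large $n$ define
\[
v_w=\Gamma(f/n,\,n\phi_w),\qquad e_w=e(f/n,\,n\phi_w).
\]
Both arguments vanish near $\partial D$, and scaling them to zero gives the
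null-homotopy. This proves (1). The pullback of \eqref{eq.form} vanishes off
$\supp f$, and its $d\bar z$ coefficient is
\[
b_w=w\,n\,h(f/n)+\frac1n\sum_jp_j(f/n,n\phi_w)\,\partial_{\bar z}f_j
=wF+O(1/n),
\]
uniformly on $D\times\Delta$. This proves (2).
\end{proof}

\begin{proposition}\label{prop.jump}
There are $f$, a closed disc $\Delta\subset\C$ and $\delta>0$ with the following
property. If $B_w\in\mathcal B$ is continuous in $w\in\Delta$ and
$\|B_w-wF\|<\delta$ for all $w\in\Delta$, then one of the holomorphic structures
$\dbar+B_w\,d\bar z$ is non-trivial.
\end{proposition}
\begin{proof}
For $B\in\mathcal B$ put $d(B)=\det_3(I+CB)$, with $CB$ acting on $L^2(D,\C^r)$.
By Lemma \ref{lem.trace}, (a) and (c), the function $d$ is continuous on
$\mathcal B$.

First, \emph{if $d(B)=0$ then $\dbar+B\,d\bar z$ is non-trivial}. Indeed, there
is then a non-zero $\psi$ with $\psi=-C(B\psi)$. The integral on the right
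extends $\psi$ to a solution of $\partial_{\bar z}\psi+B\psi=0$ on $\C$. This
solution is smooth by elliptic regularity, and it tends to $0$ at $\infty$. So it
is a non-zero holomorphic section over $\CP^1$ that vanishes at a point. The
trivial bundle has no such section.

Next we choose $f$ so that $d(wF)$ has a zero. Put
$J_{ijk}=\tr(Cf_i\,Cf_j\,Cf_k)$. The denominator in \eqref{eq.trace} is
alternating in $z_1,z_2,z_3$, so $J_{ijk}$ is alternating in $i,j,k$. Hence
\[
\tr\big((CF)^3\big)=\sum_{i,j,k}J_{ijk}\tr(\xi_i\xi_j\xi_k)
=3J_{123}\tr(\xi_1[\xi_2,\xi_3]).
\]
Let $f_1,f_2,f_3$ be non-negative bump functions of integral $1$, concentrated
near three distinct points $a_1,a_2,a_3$ of $D$. By \eqref{eq.trace},
$\pi^3J_{123}$ is then close to $1/\big((a_1-a_2)(a_2-a_3)(a_3-a_1)\big)$, and so
$J_{123}\ne0$. By (b), $CF$ has an eigenvalue $\lambda\neq0$. Thus the entire
function $w\mapsto d(wF)$, which equals $1$ at $0$, vanishes at $-1/\lambda$.

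Take a closed disc $\Delta$ about $-1/\lambda$ with no zero on its boundary. By
the argument principle, $d(wF)$ has positive winding number along
$\partial\Delta$. Since $d$ is continuous and $\partial\Delta$ is compact, there
is $\delta>0$ such that
\[
|d(B)-d(wF)|<|d(wF)|\qquad
\text{whenever $w\in\partial\Delta$ and $\|B-wF\|<\delta$.}
\]
For $B_w$ as in the statement, the continuous function $w\mapsto d(B_w)$ has the
same winding number along $\partial\Delta$. It therefore vanishes somewhere in
$\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
If $A$ splits and $u$ is in the class $\alpha$, then $u^*E$ is holomorphically
the direct sum of the line bundles
$u^*L_j\cong\mathcal O(\langle c_1(L_j),\alpha\rangle)$. This sum is trivial
exactly when all the degrees vanish, which proves (2).

Suppose that $A$ does not split. Take $f,\Delta,\delta$ from Proposition
\ref{prop.jump}, and then $v_w,e_w,b_w$ from Lemma \ref{lem.osc} with
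$\varepsilon=\delta/2$. Represent $\alpha$ by a smooth map $u$ equal to $x_0$ on
$\{|z|\le2\}$. If $u$ is a jumping curve we are done. Otherwise $u^*E$ has a
global holomorphic frame $G$. On $\{|z|<2\}$ this frame is a holomorphic function
with values in $GL_r(\C)$, and we normalize it by $G(0)=I$. Replacing $u(z)$ and
$G(z)$ by $u(\rho z)$ and $G(\rho z)$, for small $\rho>0$, makes $G$ uniformly as
close to $I$ on $D$ as we wish. So we may assume that
\[
B_w=G^{-1}b_wG\quad\text{satisfies}\quad\|B_w-wF\|<\delta
\quad\text{for all }w\in\Delta.
\]

Let $u_w$ be $v_w$ on $D$ and $u$ outside $D$. This is a smooth map in the class
$\alpha$. The frames $e_wG$ on $D$ and $G$ outside $D$ fit together to a global
smooth frame of $u_w^*E$. Since $G$ is holomorphic, the Dolbeault operator of
$u_w^*A$ in this frame is $\dbar+B_w\,d\bar z$. By Proposition \ref{prop.jump},
some $u_w$ is a jumping curve.
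\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.main}]
Suppose that $A$ has no jumping curves. By Theorem \ref{thm.main}, it splits and
every $c_1(L_j)$ vanishes on $\pi_2(X)$. As $X$ is simply connected,
$H^2(X;\Z)=\operatorname{Hom}(\pi_2(X),\Z)$. So every $L_j$ is trivial, and hence
so is $E$.

If $E$ is not a direct sum of line bundles, no connection on it splits, and
\eqref{eq.claim} follows from Theorem \ref{thm.main}(1). If it is such a sum, we
can make the summands orthogonal by the Gram-Schmidt process and take a direct
sum connection. The class $0$ then contains no jumping curve, by Theorem
\ref{thm.main}(2). Finally, a sum of line bundles is trivial when $H^2(X;\Z)=0$,
and its classifying map factors through $(\CP^\infty)^r$, whose homotopy groups
$\pi_k$ vanish for $k\ge3$.
\end{proof}

\end{document}
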